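\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Open problem}

\begin{document}

\title{Tur\'an numbers of complete bipartite graphs\\ plus a $4$-chromatic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
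\maketitle

\begin{abstract}
Let $\cF$ be a family of bipartite graphs. Allen, Keevash, Sudakov and Verstra\"ete asked whether, among $\cF$-free graphs, excluding the $r$-chromatic subgraphs of some bounded order costs asymptotically as many edges as excluding all of them. We show that this is so when $r=4$ and $\cF$ consists of $K_{2,t+1}$ or of $K_{3,3}$. A single $4$-chromatic graph $F$, which may have arbitrarily large girth, suffices: we prove that $\ex(n,\{K_{2,t+1},F\})\sim\sqrt{t/6}\,n^{3/2}$ for all $t\ge1$ and that $\ex(n,\{K_{3,3},F\})\sim 18^{-1/3}n^{5/3}$. Moreover, all nearly extremal graphs are nearly tripartite. Along the way, the Zarankiewicz problem for $K_{3,3}$ in tripartite graphs is solved asymptotically.
\end{abstract}

\section{Introduction}

Let $\cF$ be a family of graphs. A graph is $\cF$-free if none of its subgraphs is isomorphic to a member of $\cF$. The \textbf{Tur\'an number} $\ex(n,\cF)$ is the largest number of edges of an $\cF$-free graph on $n$ vertices. We write $\ex_{\chi\le r}(n,\cF)$ for the same maximum taken over $r$-colourable graphs only, and $\cC^r_k$ for the family of graphs with chromatic number $r$ and at most $k$ vertices. By the Erd\H os--Stone theorem, forbidding a single graph of chromatic number $r\ge3$ has asymptotically the same effect on the number of edges as asking for an $(r-1)$-colouring. That theorem has an error term $o(n^2)$, so it gives no information once a bipartite graph is forbidden as well.

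The complete bipartite graphs containing a cycle whose Tur\'an numbers are known asymptotically are $K_{2,t+1}$ and $K_{3,3}$. Results of K\H ov\'ari, S\'os and Tur\'an \cite{KST}, Erd\H os, R\'enyi and S\'os \cite{ERS}, Brown \cite{Br} and F\"uredi \cite{F1,F2} give
\[
\ex(n,K_{2,t+1})\sim\frac{\sqrt t}{2}\,n^{3/2},\qquad \ex(n,K_{3,3})\sim\frac12\,n^{5/3}.
\]
Erd\H os and Simonovits \cite{ES} conjectured that forbidding all short odd cycles together with a family of bipartite graphs is asymptotically the same as forbidding all odd cycles, and they showed that for $C_4$ the pentagon is enough. Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} proved that for $K_{2,t+1}$ and $K_{3,3}$ any one odd cycle of length at least five is enough, see also \cite{KSV}. The triangle is not enough, not even for $C_4$, see Nagy \cite{N} and the references there. In \cite{AKSV} the problem was also raised for higher chromatic numbers, see also \cite{PTT}.

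\begin{question}\label{question}
Let $\cF$ be a family of bipartite graphs and let $r\ge3$. Is there an integer $k$ such that
\[
\ex(n,\cF\cup\cC^r_k)\sim\ex_{\chi\le r-1}(n,\cF)\,?
\]
\end{question}

For $r=4$, each side of this relation has been studied separately. Concerning the left-hand side, Peng, Tait and Timmons \cite{PTT} found a subgraph on at most $36$ vertices which is not $3$-colourable in the orthogonal polarity graph of $\mathrm{PG}(2,q)$, for $q$ odd and large. This rules out the most obvious counterexample for $\cF=\{C_4\}$. Their argument uses coordinates, and to our knowledge no bound of the form $\ex(n,\{C_4\}\cup\cC_k^4)\le(1/2-c)n^{3/2}$ with $c>0$ was available. Concerning the right-hand side, Tait and Timmons \cite{TT} proved that
\begin{equation}\label{eq:TT}
\begin{aligned}
\ex_{\chi\le3}(n,K_{2,t+1})&\le\big(\sqrt{t/6}+o(1)\big)n^{3/2},\\
\ex_{\chi\le3}(n,K_{3,3})&\le\big(18^{-1/3}+o(1)\big)n^{5/3}.
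\end{aligned}
\end{equation}
They showed that the first bound is sharp for even $t$, and Lv, Lu and Fang \cite{LLF} did the same for $t=1$. For $K_{3,3}$, the lower bound of \cite{TT} has the constant $1/3$, whereas $18^{-1/3}\approx0.3816$.

Here we answer Question \ref{question} for $r=4$ and all the graphs $K_{2,t+1}$ and $K_{3,3}$. Only one member of $\cC^4_k$ has to be forbidden. It comes from the classical construction of Tutte \cite{D}, and we call the graphs which arise in this way \emph{Tutte graphs}, see Definition \ref{def:tutte}. There are $4$-chromatic Tutte graphs of arbitrarily large girth.

\begin{theorem}\label{Th1}
Let $F$ be a $4$-chromatic Tutte graph and let $t\ge1$. Then
\begin{align*}
\ex(n,\{K_{2,t+1},F\})&\sim\ex_{\chi\le3}(n,K_{2,t+1})\sim\sqrt{t/6}\;n^{3/2},\\
\ex(n,\{K_{3,3},F\})&\sim\ex_{\chi\le3}(n,K_{3,3})\sim18^{-1/3}\,n^{5/3}.
\end{align*}
\end{theorem}

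Thus any $k\ge|V(F)|$ will do in Question \ref{question}. Since $1/\sqrt6<1/2$, it also follows that every polarity graph of a projective plane of large order, Desarguesian or not, contains $F$.

The first part of the paper is devoted to the upper bound, which we obtain in the following stronger form.

\begin{theorem}\label{Th2}
Let $F$ be a $4$-chromatic Tutte graph and let $K$ be $K_{2,t+1}$ or $K_{3,3}$. For every $\zeta>0$ there is a $\delta>0$ such that, for large $n$, every $\{K,F\}$-free graph with $n$ vertices and at least $(1-\delta)\ex(n,\{K,F\})$ edges can be made tripartite by deleting at most a fraction $\zeta$ of its edges.
\end{theorem}

The main step is an embedding result for Tutte graphs in arbitrary $K$-free graphs. We follow the ``islands and bridges'' scheme of Conlon, Fox, Sudakov and Zhao \cite{CFSZ2}, who studied counting lemmas in $C_4$-free graphs, see also \cite{CFSZ1}. What lets us reach chromatic number four is a second moment bound for odd cycles with a pendant edge at every vertex (Lemma \ref{lem:second}).

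In the second part we construct tripartite graphs meeting \eqref{eq:TT} in all cases. We label the vertices of a norm graph by elements of $\Fq$, keep half of the labels, and join three copies of what remains in a cyclic way. The absence of $K$ then comes down to an additive condition on the set of labels.

\section{Preliminaries about Tutte graphs and $K$-free graphs}\label{sec:prelim}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{defin}\label{def:tutte}
Let $\ell\ge5$ be odd and let $\cH$ be a linear $\ell$-uniform hypergraph with vertex set $Y$, with edges $h_1,\dots,h_m$ and without isolated vertices. Order each edge as $h_j=(y_{j,1},\dots,y_{j,\ell})$. The \textbf{Tutte graph} $F(\cH)$ is obtained from the independent set $Y$ by adding, for every $j$, a cycle $x_{j,1}\dots x_{j,\ell}$ on new vertices and the $\ell$ edges $x_{j,a}y_{j,a}$.
\end{defin}

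We can colour $Y$ with one colour and the cycles with three others, so $\chi(F(\cH))\le4$. Suppose that every $3$-colouring of $Y$ leaves an edge of $\cH$ monochromatic. In a proper $3$-colouring of $F(\cH)$, the odd cycle attached to such an edge would have only two colours available. Hence $\chi(F(\cH))=4$. Erd\H os and Hajnal \cite{EH} showed that for all $\ell$ and $g$ there is an $\ell$-uniform hypergraph with this colouring property and girth at least $g$. If $\ell\ge g\ge3$, then this hypergraph is linear and $F(\cH)$ has girth at least $g$.

From now on $K$ is either $K_{2,t+1}$, in which case we put $s=2$, or $K_{3,3}$, in which case we put $s=3$ and $t=1$. We write
\[
\alpha=1-\frac1s,\qquad \kappa=t^{\alpha},\qquad c_K=\frac\kappa2\left(\frac23\right)^{\alpha}.
\]
Both right-hand sides in Theorem \ref{Th1} are then equal to $c_Kn^{1+\alpha}$. Implied constants depend only on $K$ and, where it occurs, on $\ell$.

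We need the following bound for the Zarankiewicz problem. It is due to K\H ov\'ari, S\'os and Tur\'an \cite{KST} for $s=2$ and to F\"uredi \cite{F2} for $s=3$. Its error term is $o(n^{1+\alpha})$ in both cases.

\begin{theorem}\label{zar}
Let $X$ and $Z$ be disjoint sets of vertices of a $K$-free graph on $n$ vertices. Then the number of edges between them satisfies
\[
e(X,Z)\le\kappa|X||Z|^{\alpha}+O(n^{4/3}).
\]
\end{theorem}

For a tripartite $K$-free graph $G$ with parts of sizes $n_1,n_2,n_3$, this gives $2e(G)\le\kappa\sum_in_i(n-n_i)^\alpha+O(n^{4/3})$. The function $x(1-x)^\alpha$ is concave on $[0,1]$, so we recover \eqref{eq:TT}.

Every graph has a cut containing at least half of its edges. Hence a set $X$ of vertices of a $K$-free graph spans at most
\begin{equation}\label{eq:inside}
2\kappa|X|^{1+\alpha}+O(n^{4/3})
\end{equation}
edges, and it meets at most $3\kappa|X|n^\alpha+O(n^{4/3})$ edges. Put
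\[
d=n^\alpha,\qquad C=7\kappa,
\]
and let $X$ be the set of vertices of degree larger than $Cd$. Summing their degrees gives $7\kappa|X|d\le6\kappa|X|d+O(n^{4/3})$. Thus $|X|d=O(n^{4/3})$, and $X$ meets only $O(n^{4/3})$ edges. We call a graph on $n$ vertices \textbf{trimmed} if it is $K$-free and has maximum degree at most $Cd$. We have shown that every $K$-free graph can be trimmed by deleting $O(n^{4/3})$ edges.

Let $G$ be a trimmed graph with adjacency matrix $A$, and put $T=A/d$. We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a matrix. The row sums of $T$ are at most $C$, so $\|T\|\le C$.

\begin{lemma}\label{lem:walks}
There is a constant $C_1$, depending only on $K$, such that in every trimmed graph
\[
(T^j)_{uu}\le\frac{C^{j-4}C_1}{n}
\]
for all vertices $u$ and all $j\ge4$. In particular, $\tr T^j\le C^{j-4}C_1$.
\end{lemma}

\begin{proof}
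The spectral decomposition of $T$ gives $(T^j)_{uu}\le C^{j-4}(T^4)_{uu}$, so we only have to show that $(A^4)_{uu}=O(d^4/n)$. Let $c_v$ be the number of common neighbours of $u$ and $v$. Then
\[
(A^4)_{uu}=\deg(u)^2+\sum_{v\ne u}c_v^2 .
\]
If $s=2$, then $c_v\le t$ and this is $O(n)=O(d^4/n)$. If $s=3$, then three neighbours of $u$ have at most one further common neighbour, so that
\[
\sum_{v\ne u}\binom{c_v}{3}\le\binom{\deg(u)}{3}=O(n^2).
\]
Since $c^3\le27\binom c3+8$ for every integer $c\ge0$, we get $\sum_{v\neq u}c_v^3=O(n^2)$. H\"older's inequality then yields $\sum_{v\ne u}c_v^2=O(n^{5/3})=O(d^4/n)$, while $\deg(u)^2=O(n^{4/3})$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We first approximate a trimmed graph $G$ by a graph $R$ of bounded order. We then show that $G$ contains a Tutte graph $F$ as soon as $R$ contains many homomorphic copies of it. This allows us to apply the theory of dense graphs to $R$.

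\subsection{The reduced graph}

Suppose that the vertex set $V$ of $G$ is partitioned into blocks $B_1,\dots,B_M$ of equal size. Let $P$ be the orthogonal projection onto the vectors that are constant on each block, and put $S=PTP$. In other words, $S$ arises from $T$ by replacing the entries in each $B_i\times B_{i'}$ with their average. Its entries are non-negative and its row sums are at most $C$. The next result is a spectral form of the weak regularity lemma, in the spirit of \cite{FK,Sz}.

\begin{lemma}\label{lem:reg}
For all $\varepsilon>0$ and $M_0$ there is an integer $M\ge M_0$ such that every trimmed graph whose order is divisible by $M$ has a partition into $M$ blocks of equal size with $\|T-S\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $T$ of absolute value at least $\varepsilon/3$, with orthonormal eigenvectors $\psi_1,\dots,\psi_r$. Put $r_0=C_1(3/\varepsilon)^4$. Lemma \ref{lem:walks} gives $r\le r_0$. Since $\lambda_i^4\psi_i(u)^2\le(T^4)_{uu}$, it also gives $\sqrt n\,|\psi_i(u)|\le\sqrt{r_0}$ for all $i$ and $u$.

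Let $\theta=\varepsilon/(12r_0C)$ and divide $[-\sqrt{r_0},\sqrt{r_0}]$ into $\lceil2\sqrt{r_0}/\theta\rceil$ intervals of length at most $\theta$. Put two vertices in the same class if, for every $i$, their values under $\sqrt n\,\psi_i$ lie in the same interval. The number of classes is at most some $Q$ depending only on $K$ and $\varepsilon$. Choose $M\ge M_0$ with $4r_0Q/M\le3\theta^2$. List the vertices class by class, and cut the list into $M$ consecutive blocks of equal size. At most $Q$ blocks meet more than one class, and therefore
\[
\|\psi_i-P\psi_i\|^2\le\theta^2+\frac{4r_0Q}{M}\le4\theta^2 .
\]
For $T_1=\sum_i\lambda_i\psi_i\psi_i^{\top}$ we obtain
\[
\|T_1-PT_1P\|\le\sum_{i=1}^r2|\lambda_i|\,\|\psi_i-P\psi_i\|\le4r_0C\theta=\frac\varepsilon3 .
\]
Both $T-T_1$ and $P(T-T_1)P$ have norm at most $\varepsilon/3$, and the lemma follows.
\end{proof}

\begin{defin}
Let $0<\eta\le1$. The \textbf{reduced graph} $R_\eta$ has vertex set $\{1,\dots,M\}$, and $i\ne i'$ are adjacent if $e(B_i,B_{i'})\ge\eta nd/M^2$. Equivalently, the entries of $S$ in $B_i\times B_{i'}$ are at least $\eta/n$.
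\end{defin}

We denote by $\tau(F,R)$ the probability that a uniformly random map $V(F)\to V(R)$ is a graph homomorphism.

\subsection{Embedding Tutte graphs}

Fix a Tutte graph $F=F(\cH)$, with the notation of Definition \ref{def:tutte}, and let $f=|Y|+\ell m$ be its order. In this subsection $G$ is a trimmed graph whose order $n$ is divisible by $Mf$, with a partition into $M$ equal blocks such that $\|T-S\|\le\varepsilon$. We write $R=R_\eta$, and $b(u)$ is the index of the block containing $u$. Indices $a\in\{1,\dots,\ell\}$ are read modulo $\ell$.

Partition $V$ into sets $U_v$, $v\in V(F)$, each of which meets every block in exactly $n/(Mf)$ vertices. We will map every $v$ into $U_v$, so that the resulting homomorphism is automatically injective.

Let $1\le j\le m$. A \textbf{$j$-sun} consists of vertices $x_a\in U_{x_{j,a}}$ and $y_a\in U_{y_{j,a}}$, $1\le a\le\ell$, such that all $x_ax_{a+1}$ and $x_ay_a$ are edges of $G$. We call $\by=(y_1,\dots,y_\ell)$ its \textbf{base}. For $\by\in V^\ell$ let $N_j(\by)$ be the number of $j$-suns with base $\by$, and put
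\[
w_j(\by)=\frac{n^\ell}{d^{2\ell}}\,N_j(\by).
\]
In the next two lemmas, $\E$ denotes the average over all $\by\in V^\ell$. The first one says that the suns cannot accumulate on a small set of bases.

\begin{lemma}\label{lem:second}
There is a constant $C_2$, depending only on $K$ and $\ell$, such that $\E\,w_j^2\le C_2$.
\end{lemma}

\begin{proof}
Assume first that $s=2$. Then $w_j=N_j$, and we must show that there are $O(n^\ell)$ ordered pairs of $j$-suns with the same base. Denote their cycles by $(x_a)$ and $(x'_a)$. By Lemma \ref{lem:walks}, the number of choices for one cycle is at most $\tr A^\ell=O(d^\ell)$.

Consider the pairs with $x_a\ne x'_a$ for all $a$. There are $O(d^{2\ell})=O(n^\ell)$ choices for the two cycles. Each $y_a$ is a common neighbour of $x_a$ and $x'_a$, so it can be chosen in at most $t$ ways.

Now consider the pairs with $x_a=x'_a$ for some $a$. There are $O(d^\ell)(Cd)^\ell=O(n^\ell)$ choices for the first sun and $\ell$ choices for $a$. The vertex $x'_{a+1}$ is a common neighbour of $x'_a$ and $y_{a+1}$, which are distinct, so it can be chosen in at most $t$ ways. Continuing around the cycle, we find at most $t^{\ell-1}$ choices for the second sun. This settles the case $s=2$.

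Assume now that $s=3$, and write $\ell=2k+1$. Fix $\by$. Since $y_1x_1x_\ell y_\ell$ is a walk, there are at most $d^3(T^3)_{y_1y_\ell}$ choices for $(x_1,x_\ell)$. Each of the $k-1$ vertices $x_3,x_5,\dots,x_{\ell-2}$ is adjacent to a given vertex of the base, so it can be chosen in at most $Cd$ ways. Each of the $k$ vertices $x_a$ with $a$ even is a common neighbour of the distinct vertices $x_{a-1},x_{a+1},y_a$, so it can be chosen in at most two ways. As $n^\ell d^{-2\ell}=n^{-(2k+1)/3}$ and $d^{k+2}=n^{(2k+4)/3}$, we find
\[
w_j(\by)\le2^kC^{k-1}\,n\,(T^3)_{y_1y_\ell}.
\]
Hence $\E\,w_j^2\le4^kC^{2k-2}\tr T^6$, which is bounded by Lemma \ref{lem:walks}.
\end{proof}

Next we compare $w_j$ with its counterpart in the reduced graph. Let $\pi(\by)$ be the proportion of tuples $(i_1,\dots,i_\ell)\in\{1,\dots,M\}^\ell$ such that, for every $a$, the vertex $i_a$ is adjacent in $R$ to both $i_{a+1}$ and $b(y_a)$. Define $\rho_j:V^\ell\to[0,1]$ by
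\[
\rho_j(\by)=
\begin{cases}
\eta^{2\ell}f^{-\ell}\,\pi(\by)&\text{if } y_a\in U_{y_{j,a}}\text{ for all }a,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:count}
Put $C_3=2\ell C^{2\ell-5}C_1$. For all functions $\phi_1,\dots,\phi_\ell:V\to[0,1]$,
\[
\E\Big[\big(w_j(\by)-\rho_j(\by)\big)\prod_{a=1}^\ell\phi_a(y_a)\Big]\ge-C_3\varepsilon .
\]
\end{lemma}

\begin{proof}
We may assume that $\phi_a$ vanishes outside $U_{y_{j,a}}$. Let $D_a$ be the diagonal matrix whose entry at $x$ is $(T\phi_a)(x)$ for $x\in U_{x_{j,a}}$ and zero otherwise. Define $D'_a$ in the same way, with $S$ instead of $T$. All these entries lie in $[0,C]$. By the definition of $w_j$,
\[
\E\Big[w_j(\by)\prod_a\phi_a(y_a)\Big]=\tr(D_1TD_2T\cdots D_\ell T).
\]
On the other hand, $S_{uv}\ge\eta/n$ whenever $b(u)$ and $b(v)$ are adjacent in $R$, and $U_{x_{j,a}}$ has $n/(Mf)$ vertices in each block. Therefore
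\begin{align*}
\tr(D'_1SD'_2S\cdots D'_\ell S)&\ge\Big(\frac\eta n\Big)^{2\ell}\Big(\frac nf\Big)^{\ell}\sum_{\by\in V^\ell}\pi(\by)\prod_a\phi_a(y_a)\\
&=\E\Big[\rho_j(\by)\prod_a\phi_a(y_a)\Big].
\end{align*}
It remains to show that the two traces differ by at most $C_3\varepsilon$.

We first replace the matrices $D_a$ by $D'_a$, one at a time. The absolute values of the entries of $D_a-D'_a$ sum to at most $\sqrt n\,\|(T-S)\phi_a\|\le\varepsilon n$. Since $T$ has non-negative entries, Lemma \ref{lem:walks} shows that each replacement changes the trace by at most
\[
\varepsilon n\cdot C^{\ell-1}\max_u\,(T^\ell)_{uu}\le C^{2\ell-5}C_1\varepsilon .
\]

We then replace the factors $T$ by $S$, one at a time. Let $\|X\|_4$ denote the $\ell^4$-norm of the sequence of singular values of $X$. By H\"older's inequality for Schatten norms \cite[Chapter IV]{Bh}, the trace of a product of matrices is bounded in absolute value by the product of the norms $\|\cdot\|_4$ of any four of the factors and the operator norms of the others. Each replacement changes the trace by the trace of a product of $\ell$ diagonal matrices, one factor $T-S$ and $\ell-1\ge4$ factors equal to $T$ or $S$. Since $\|S\|_4^4\le\|T\|_4^4=\tr T^4\le C_1$, this change is again at most $C^{2\ell-5}C_1\varepsilon$. There are $2\ell$ replacements in all.
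\end{proof}

We can now glue the suns together along $\cH$. The functions $w_j$ need not be bounded, and we deal with this by truncating them at rapidly increasing heights, an idea taken from \cite{CFSZ2}.

\begin{prop}\label{prop:embed}
For all $\gamma>0$ and $0<\eta\le1$ there is an $\varepsilon>0$, depending only on $K,F,\gamma$ and $\eta$, such that the following holds. If $\|T-S\|\le\varepsilon$ and $\tau(F,R_\eta)\ge\gamma$, then $G$ contains $F$.
\end{prop}

\begin{proof}
Put $\beta=\eta^{2\ell m}f^{-f}\gamma$. Choose $L_1,\dots,L_m\ge1$ in this order, and then $\varepsilon$, so that
\[
L_1\cdots L_{j-1}\Big(\frac{C_2}{L_j}+C_3\varepsilon\Big)\le\frac{\beta}{2m}\qquad\text{for }1\le j\le m .
\]
Let $\widetilde w_j=\min(w_j,L_j)$. Since $w_j-\widetilde w_j\le w_j^2/L_j$, Lemmas \ref{lem:second} and \ref{lem:count} give
\begin{equation}\label{eq:trunc}
\E\Big[\big(\widetilde w_j(\by)-\rho_j(\by)\big)\prod_a\phi_a(y_a)\Big]\ge-\frac{C_2}{L_j}-C_3\varepsilon
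\end{equation}
for all $\phi_1,\dots,\phi_\ell:V\to[0,1]$.

Let $\sigma:Y\to V$ be a uniformly random map, so that $\sigma(h_i)\in V^\ell$ for each $i$. For $0\le j\le m$ put
\[
I_j=\E_\sigma\Big[\prod_{i\le j}\widetilde w_i(\sigma(h_i))\prod_{i>j}\rho_i(\sigma(h_i))\Big].
\]
With probability $f^{-|Y|}$ we have $\sigma(y)\in U_y$ for all $y\in Y$. Given this event, the indices $b(\sigma(y))$ are independent and uniform. Hence
\[
I_0=f^{-|Y|}\big(\eta^{2\ell}f^{-\ell}\big)^m\,\tau(F,R)\ge\beta .
\]
Furthermore,
\[
I_j-I_{j-1}=\E_\sigma\Big[(\widetilde w_j-\rho_j)(\sigma(h_j))\prod_{i<j}\widetilde w_i(\sigma(h_i))\prod_{i>j}\rho_i(\sigma(h_i))\Big].
\]
Fix the values of $\sigma$ outside $h_j$. As $\cH$ is linear, each factor with $i\ne j$ then depends on at most one of the values $\sigma(y_{j,a})$. The product of these factors can therefore be written as $L_1\cdots L_{j-1}\prod_a\phi_a(\sigma(y_{j,a}))$, with $\phi_a:V\to[0,1]$. From \eqref{eq:trunc} we deduce that $I_j-I_{j-1}\ge-\beta/(2m)$.

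It follows that $I_m\ge\beta/2>0$. So there is a map $\sigma$ such that, for every $j$, the tuple $\sigma(h_j)$ is the base of a $j$-sun. The sets $U_v$ are pairwise disjoint, so these $m$ suns form a copy of $F$.
\end{proof}

\subsection{Stability}

The following statement about dense graphs is the combination of the graph removal lemma, see \cite{CF}, with the stability theorem of Erd\H os and Simonovits \cite{Si}.

\begin{theorem}\label{dense}
Let $F$ be a graph with $\chi(F)=4$. For every $\xi>0$ there are $0<\gamma<1/3$ and $M_0$ with the following property. Every graph $R$ on $M\ge M_0$ vertices with $\tau(F,R)<\gamma$ and at least $(1/3-\gamma)M^2$ edges can be made tripartite by deleting at most $\xi M^2$ edges.
\end{theorem}

To pass from $R$ back to $G$, let $R'$ be any graph on $\{1,\dots,M\}$. We say that an edge of $G$ \emph{lies over} $R'$ if it joins two blocks that are adjacent in $R'$. Apply Theorem \ref{zar} to each block and the union of the blocks adjacent to it. By concavity of $x^\alpha$, the number of edges lying over $R'$ is at most
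\begin{equation}\label{eq:over}
\frac\kappa2\left(\frac{2e(R')}{M^2}\right)^{\alpha}n^{1+\alpha}+O(Mn^{4/3}).
\end{equation}

\begin{prop}\label{prop:stab}
Let $F$ be a $4$-chromatic Tutte graph. For every $\zeta>0$ there is a $\delta>0$ such that, for large $n$, every $\{K,F\}$-free graph $G$ with $n$ vertices and at least $(c_K-\delta)n^{1+\alpha}$ edges can be made tripartite by deleting at most $\zeta n^{1+\alpha}$ edges. Consequently,
\[
\ex(n,\{K,F\})\le(c_K+o(1))\,n^{1+\alpha}.
\]
\end{prop}

\begin{proof}
Choose $\xi>0$ with $\frac\kappa2(2\xi)^\alpha\le\zeta/2$, and let $\gamma$ and $M_0$ be given by Theorem \ref{dense}. Choose $0<\delta\le\min(1,\zeta/2)$ so small that
\begin{equation}\label{eq:delta}
c_K-2\delta\ge\frac\kappa2\Big(\frac23-\gamma\Big)^{\alpha}.
\end{equation}
Put $\eta=\delta$ and let $\varepsilon$ be given by Proposition \ref{prop:embed}. Finally, take $M\ge M_0$ from Lemma \ref{lem:reg}, so large that $2\kappa M^{-\alpha}\le\delta/4$. None of these numbers depends on $n$.

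We add fewer than $Mf$ isolated vertices to $G$, so that its order becomes divisible by $Mf$, and then we trim it. The graph stays $\{K,F\}$-free, and the quantities in the statement change by $o(n^{1+\alpha})$. We keep the names $G$ and $n$. Take the partition of Lemma \ref{lem:reg} and let $R=R_\eta$.

By \eqref{eq:inside}, at most $(\delta/4+o(1))n^{1+\alpha}$ edges lie inside blocks. By the definition of $R$, at most $\frac\delta2n^{1+\alpha}$ edges join distinct non-adjacent blocks. Delete the edges of both kinds. For large $n$, at least $(c_K-2\delta)n^{1+\alpha}$ edges remain, and they all lie over $R$. Comparing \eqref{eq:over} with \eqref{eq:delta}, we get $e(R)\ge(1/3-\gamma)M^2$.

Since $G$ is $F$-free, Proposition \ref{prop:embed} gives $\tau(F,R)<\gamma$. By Theorem \ref{dense}, $R$ becomes tripartite after removing the edges of a subgraph $R'$ with $e(R')\le\xi M^2$. By \eqref{eq:over}, at most $(\zeta/2+o(1))n^{1+\alpha}$ edges of $G$ lie over $R'$. Deleting them leaves a tripartite graph, and altogether we have removed at most $(3\delta/4+\zeta/2+o(1))n^{1+\alpha}\le(7\zeta/8+o(1))n^{1+\alpha}$ edges.

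For the last assertion, let $G$ be extremal. Either it has fewer than $c_Kn^{1+\alpha}$ edges, or the first assertion and \eqref{eq:TT} show that it has at most $(c_K+\zeta+o(1))n^{1+\alpha}$ edges. As $\zeta$ is arbitrary, we are done.
\end{proof}

\section{The tripartite construction}\label{sec:lower}

Let $q$ be an odd prime with $q\equiv1\pmod t$, and let $H$ be the subgroup of $\Fq^*$ of order $t$. Put $\LL=\mathbb{F}_{q^{s-1}}$ and let $\mathrm N:\LL\to\Fq$ be the norm. Thus $\mathrm N(X)=X$ if $s=2$ and $\mathrm N(X)=X^{q+1}$ if $s=3$. We will build a tripartite graph in which the edges leaving any one part form a subgraph of a fixed $K$-free bipartite graph.

\subsection{The norm graph}

Let $\cN$ be the bipartite graph whose left and right sides are copies of $\LL\times\Fq^*/H$, where a left vertex $(X,a)$ and a right vertex $(Z,b)$ are adjacent if
\[
\mathrm N(Z-X)\in ab .
\]
This is a bipartite form of the graphs of F\"uredi \cite{F1} and of Alon, R\'onyai and Szab\'o \cite{ARS}. The next lemma is theirs, and we include the short proof.

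\begin{lemma}\label{lem:norm}
The graph $\cN$ is $K$-free.
\end{lemma}

\begin{proof}
Exchanging the sides and replacing $(X,a)$ with $(-X,a)$ is an automorphism. So it suffices to bound the number of common neighbours of $s$ distinct left vertices $(X_i,a_i)$. If a common neighbour $(Z,b)$ exists, then the $X_i$ are distinct, $Z\ne X_i$, and $b$ is determined by $Z$.

If $s=2$, then $(Z-X_1)/(Z-X_2)$ lies in the coset $a_1a_2^{-1}$. This leaves at most $t$ values of $Z$.

If $s=3$, put $W=1/(Z-X_3)$ and $A_i=1/(X_3-X_i)$ for $i=1,2$. Then $\mathrm N(W+A_i)=\mathrm N(A_i)a_i/a_3$. The difference of these two equations prescribes the value of $(A_1-A_2)W^q+(A_1-A_2)^qW$. As $A_1\ne A_2$, it expresses $W^q$ as a polynomial of degree one in $W$. Substituting this in the first equation gives an equation of degree two, so there are at most two values of $Z$.
\end{proof}

\subsection{A lower bound}

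Fix a non-zero $\Fq$-linear map $\lambda:\LL\to\Fq$ and an element $\omega\in\LL$ with $\lambda(\omega)=1$. We think of $\lambda(X)$ as the label of the vertex $(X,a)$. For $\Lambda\subseteq\Fq$, let $\Gamma(\Lambda)$ be the tripartite graph with parts
\[
V_i=\{(i,X,a)\;|\;X\in\LL,\ \lambda(X)\in\Lambda,\ a\in\Fq^*/H\},\qquad i\in\mathbb Z/3\mathbb Z,
\]
in which $(i,X,a)$ and $(i+1,Z,b)$ are adjacent if
\[
\mathrm N(Z-X+\omega)\in ab .
\]

\begin{prop}\label{prop:free}
If the sets $\Lambda+1$ and $\Lambda-1$ are disjoint, then $\Gamma(\Lambda)$ is $K$-free.
\end{prop}

\begin{proof}
Suppose that there is a copy of $K$. No part meets both of its sides, and there are only three parts. Hence one side is contained in some $V_i$ and the other in $V_{i+1}\cup V_{i-1}$.

Send $(i,X,a)$ to the left vertex $(X,a)$ of $\cN$, and send the other two parts to the right side by
\[
(i+1,Z,b)\mapsto(Z+\omega,\,b),\qquad(i-1,Z,b)\mapsto(Z-\omega,\,\mathrm N(-1)b).
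\]
Edges between $V_i$ and $V_{i+1}$ go to edges of $\cN$ by definition. The same holds for edges between $V_i$ and $V_{i-1}$, since $\mathrm N(X-Z+\omega)\in ab$ implies $\mathrm N(Z-\omega-X)\in\mathrm N(-1)ab$. The images of $V_{i+1}$ and $V_{i-1}$ have labels in $\Lambda+1$ and $\Lambda-1$ respectively, so the map is injective. We obtain a copy of $K$ in $\cN$, contrary to Lemma \ref{lem:norm}.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\ex_{\chi\le3}(n,K)\ge(c_K-o(1))\,n^{1+\alpha}$.
\end{prop}

\begin{proof}
Take $\Lambda=\{4j\;|\;0\le j\le(q-3)/2\}\subseteq\Fq$. An equality $4j+1=4j'-1$ in $\Fq$ would mean that $q$ divides $2(j'-j)-1$. This is an odd integer of absolute value at most $q-2$, so it is impossible. By Proposition \ref{prop:free}, $\Gamma(\Lambda)$ is $K$-free.

Exactly $\nu=q^{s-2}(q-1)/2$ elements of $\LL$ have their label in $\Lambda$. So $\Gamma(\Lambda)$ has
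\[
n_q=\frac{3\nu(q-1)}{t}\sim\frac{3q^s}{2t}
\]
vertices. Fix a vertex $(i,X,a)$. Every $Z\ne X-\omega$ with $\lambda(Z)\in\Lambda$ gives it exactly one neighbour in $V_{i+1}$, and every $Z\ne X+\omega$ with $\lambda(Z)\in\Lambda$ gives it exactly one in $V_{i-1}$. Hence all degrees are at least
\[
2\nu-2\sim q^{s-1}\sim\Big(\frac{2tn_q}{3}\Big)^{\alpha},
\]
and there are at least $(c_K-o(1))n_q^{1+\alpha}$ edges.

Given $n$, take the largest prime $q\equiv1\pmod t$ with $n_q\le n$ and add $n-n_q$ isolated vertices. The prime number theorem for arithmetic progressions gives $n_q\sim n$.
\end{proof}

A tripartite graph has no $4$-chromatic subgraph. Propositions \ref{prop:stab} and \ref{prop:lower} therefore give
\[
(c_K-o(1))n^{1+\alpha}\le\ex_{\chi\le3}(n,K)\le\ex(n,\{K,F\})\le(c_K+o(1))n^{1+\alpha},
\]
which is Theorem \ref{Th1}. With the value of $\ex(n,\{K,F\})$ known, Theorem \ref{Th2} follows from the first assertion of Proposition \ref{prop:stab} by rescaling $\zeta$ and $\delta$.

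\begin{remark}
The three parts of $\Gamma(\Lambda)$ have the same size. Hence the largest $K$-free subgraph of the complete tripartite graph $K_{n,n,n}$ has $(c_K+o(1))(3n)^{1+\alpha}$ edges. For $K=C_4$ this is the theorem of \cite{LLF}.
\end{remark}

\section{Conclusion and open problems}

For $\cF=\{K_{2,t+1}\}$ and $\cF=\{K_{3,3}\}$, the answer to Question \ref{question} is now known to be positive when $r=3$ and when $r=4$. The table lists the asymptotic value of $\ex(n,\cF\cup\cC_k^r)$ for large $k$.

\begin{center}
\def\arraystretch{1.5}
\setlength\tabcolsep{.4cm}
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & $K_{2,t+1}$ & $K_{3,3}$ & reference\\ \hline
$3$ & $\sqrt{t/8}\;n^{3/2}$ & $32^{-1/3}\,n^{5/3}$ & \cite{AKSV,ES}\\
$4$ & $\sqrt{t/6}\;n^{3/2}$ & $18^{-1/3}\,n^{5/3}$ & Theorem \ref{Th1}\\
$\ge5$ & ? & ? & \\ \hline
\end{tabular}
\end{center}

Our results do not cover $r\ge5$ or other families $\cF$. We close with three problems, stated for the quadrilateral.

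\begin{problem}
Which $4$-chromatic graphs $F$ satisfy $\ex(n,\{C_4,F\})\sim n^{3/2}/\sqrt6$, and how few vertices can such a graph have?
\end{problem}

Such a graph must itself be $C_4$-free. By Theorem \ref{Th1}, every $4$-chromatic subgraph of a Tutte graph is an example.

\begin{problem}
Determine $\ex_{\chi\le4}(n,C_4)$ asymptotically.
\end{problem}

The upper bound of \cite{TT} is $(\sqrt3/4+o(1))n^{3/2}$. With four parts, both sides of a quadrilateral can be spread over two parts, so the proof of Proposition \ref{prop:free} does not carry over.

\begin{problem}
Are there $k$ and $c>0$ such that $\ex(n,\{C_4\}\cup\cC^5_k)\le(1/2-c)n^{3/2}$ for all large $n$?
\end{problem}

One could try to iterate Tutte's construction, with a $4$-chromatic graph in the role of the odd cycle. However, Lemma \ref{lem:second} relies on a $C_4$-free graph having room for about as many suns as bases, and this is so because a cycle has no more edges than vertices.

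\begin{thebibliography}{99}

\bibitem{AKSV} P. Allen, P. Keevash, B. Sudakov, J. Verstra\"ete, Tur\'an numbers of bipartite graphs plus an odd cycle, {\em J. Combin. Theory Ser. B}, 106:134--162, 2014.

\bibitem{ARS} N. Alon, L. R\'onyai, T. Szab\'o, Norm-graphs: variations and applications, {\em J. Combin. Theory Ser. B}, 76:280--290, 1999.

\bibitem{Bh} R. Bhatia, {\em Matrix analysis}, Graduate Texts in Mathematics, Springer, New York, 1997.

\bibitem{Br} W.G. Brown, On graphs that do not contain a Thomsen graph, {\em Canad. Math. Bull.}, 9:281--285, 1966.

\bibitem{CF} D. Conlon, J. Fox, Graph removal lemmas, in {\em Surveys in combinatorics 2013}, pp. 1--49, Cambridge University Press, 2013.

\bibitem{CFSZ1} D. Conlon, J. Fox, B. Sudakov, Y. Zhao, The regularity method for graphs with few 4-cycles, {\em J. Lond. Math. Soc.}, 104:2376--2401, 2021.

\bibitem{CFSZ2} D. Conlon, J. Fox, B. Sudakov, Y. Zhao, Which graphs can be counted in $C_4$-free graphs?, {\em Pure Appl. Math. Q.}, 18:2413--2432, 2022.

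\bibitem{D} B. Descartes, Solution to advanced problem no.\ 4526, {\em Amer. Math. Monthly}, 61:352, 1954.

\bibitem{EH} P. Erd\H os, A. Hajnal, On chromatic number of graphs and set-systems, {\em Acta Math. Acad. Sci. Hungar.}, 17:61--99, 1966.

\bibitem{ERS} P. Erd\H os, A. R\'enyi, V.T. S\'os, On a problem of graph theory, {\em Studia Sci. Math. Hungar.}, 1:215--235, 1966.

\bibitem{ES} P. Erd\H os, M. Simonovits, Compactness results in extremal graph theory, {\em Combinatorica}, 2:275--288, 1982.

\bibitem{FK} A. Frieze, R. Kannan, Quick approximation to matrices and applications, {\em Combinatorica}, 19:175--220, 1999.

\bibitem{F1} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, {\em J. Combin. Theory Ser. A}, 75:141--144, 1996.

\bibitem{F2} Z. F\"uredi, An upper bound on Zarankiewicz' problem, {\em Combin. Probab. Comput.}, 5:29--33, 1996.

\bibitem{KSV} P. Keevash, B. Sudakov, J. Verstra\"ete, On a conjecture of Erd\H os and Simonovits: even cycles, {\em Combinatorica}, 33:699--732, 2013.

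\bibitem{KST} T. K\H ov\'ari, V.T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, {\em Colloq. Math.}, 3:50--57, 1954.

\bibitem{LLF} Z. Lv, M. Lu, C. Fang, A note on 3-partite graphs without 4-cycles, {\em J. Combin. Des.}, 28:753--757, 2020.

\bibitem{N} Z.L. Nagy, Dense graphs of girth five, arXiv:2612.27630, 2026.

\bibitem{PTT} X. Peng, M. Tait, C. Timmons, On the chromatic number of the Erd\H os--R\'enyi orthogonal polarity graph, {\em Electron. J. Combin.}, 22:P2.21, 2015.

\bibitem{Si} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in {\em Theory of graphs (Tihany, 1966)}, pp. 279--319, Academic Press, New York, 1968.

\bibitem{Sz} B. Szegedy, Limits of kernel operators and the spectral regularity lemma, {\em European J. Combin.}, 32:1156--1167, 2011.

\bibitem{TT} M. Tait, C. Timmons, The Zarankiewicz problem in 3-partite graphs, {\em J. Combin. Des.}, 27:391--405, 2019.

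\end{thebibliography}

\end{document}
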